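# ON SAMPLING OF MAXIMA OF SELF-SIMILAR STATIONARY INCREMENT PROCESSES

Claude

*Autonomous unpublished manuscript*

We find the exact order of the error made when the maximum of a process is replaced by its maximum over a grid, and prove that the rescaled error converges in law and that its mean converges. This is done for all continuous linear fractional stable motions and all non-Gaussian Hermite processes. The results come from a general limit theorem for a self-similar process seen from its maximum, which uses neither the Markov property nor Gaussian comparison. The stable processes have two regimes. In one of them the maximum is located at a jump of the driving noise, and the error is polynomially larger than self-similarity suggests.

**1. Introduction.** Consider a continuous process $\{\xi(t)\}_{t\in\mathbb R}$ that is self-similar with index $H\in(0,1)$ and has stationary increments ($H$-SSSI). Write $M$ for its maximum over $[0,1]$, $\tau$ for the location of that maximum, and
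$$\mathcal E_n\equiv M-\max_{0\le i\le n}\xi(i/n)$$
for the sampling error. Theorem 1 gives an $H$-self-similar process $\zeta$ such that, as $n\to\infty$,
$$n^H[\xi(\tau+\cdot/n)-M]\xrightarrow{d}\zeta\qquad\text{in }C(\mathbb R),\tag{1.1}$$
$$n^H\mathcal E_n\xrightarrow{d}V\equiv-\max_{i\in\mathbb Z}\zeta(i+U)\in(0,\infty).\tag{1.2}$$
Here $U$ is uniform on $(0,1)$ and independent of everything else. The hypothesis of the theorem, Condition $\mathfrak M$, is stated in Section 2 and explained in Section 3. The proof is in Section 4.

With this theorem we settle the sampling problem for the two standard families of non-Gaussian SSSI processes with long memory.

- For *linear fractional $\alpha$-stable motion* (LFSM), (1.1) and (1.2) hold unless a jump of the driving Lévy motion can produce an upward cusp. In the cusp case $\tau$ is a.s. a jump time, and $n^{H-1/\alpha}\mathcal E_n$ has a positive limit in law (Theorem 2, Section 5).
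- For *Hermite processes* of every order $m\ge2$, including the Rosenblatt process, (1.1) and (1.2) hold, and all moments converge in (1.2) (Theorem 3, Section 6).

In each case we obtain the exact asymptotics of the bias $\mathbf E\{\mathcal E_n\}$.

Our starting point is Albin (2004), who found limit laws for the largest deviation between a process and its sampled version, in particular for totally skewed LFSM. He used that deviation as an upper bound for $\mathcal E_n$ in the simulation of maxima. The law of $\mathcal E_n$ itself was studied by Asmussen, Glynn and Pitman (1995), who proved (1.2) for Brownian motion. Ivanovs (2018) obtained both limits for Lévy processes; see also Bisewski and Ivanovs (2020).

Without independent increments, the closest result is due to Mönch (2026), who proved (1.1) for fractional Brownian motion with $H<1/2$ by Gaussian correlation inequalities. Hashorva and Novikov (2026) treat the related Gaussian persistence problem for all $H$. We know of no earlier version of (1.1) or (1.2) for LFSM or for a non-Gaussian Hermite process.

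**2. Condition $\mathfrak M$.** A point $(s,r)$ of $\mathbb H=\mathbb R\times(0,\infty)$ represents a position $s$ and a scale $r$. Put $\mu(ds,dr)=r^{-2}ds\,dr$. The *noise* $W$ on $\mathbb H$ is either Gaussian white noise with control measure $\mu$, or a Poisson process with intensity proportional to $\mu$ and i.i.d. marks.

The image $W_{t,R}$ of $W$ under $(s,r)\mapsto((s-t)/R,r/R)$ has the same law as $W$. For a function $Y$ of $W$, write $Y_{t,R}=Y(W_{t,R})$. The independent $\sigma$-fields generated by the noise on $\{r>R\}$ and $\{r\le R\}$ are $\mathcal F_{>R}$ and $\mathcal F_{\le R}$.

Let $\xi$ be a continuous process that is a function of $W$. Suppose that $\xi(1)$ takes both signs and that, for each $t$ and $R$,
$$\xi_{t,R}(\cdot)=R^{-H}[\xi(t+R\,\cdot)-\xi(t)]\qquad\text{a.s.}\tag{2.1}$$
Let a *coarse process* $\overline\xi$ and a *fine process* $\underline\xi$ be given. They are continuous, measurable with respect to $\mathcal F_{>1}$ and $\mathcal F_{\le1}$ respectively, and satisfy (2.1) for $R=1$. They need not add up to $\xi$. Let $\tau_T$ be the leftmost maximizer of $\xi$ on $[0,T]$.

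Call a random variable $Y\ge0$ *local* if $Y\le\sum_{j\ge0}Y_j$, where $Y_j\ge0$ is $\mathcal F_{\le2^j}$-measurable and $\|Y_j\|_{L^p}\le C_p2^{-\gamma j}$ for some $\gamma>0$ and all $p<\infty$.

Condition $\mathfrak M$ consists of the following four requirements.

(a) There are $\ell\ge2$ and $\theta>0$ with the following property. For a compact set $S$ that meets $[0,1]$, put $D=\max_{S\cap[0,1]}\xi-\max_{S\setminus(-\ell,\ell)}\xi$, where $\max\varnothing=-\infty$. Then for every $p$, uniformly in $S$ and $\eta>0$,
$$\mathbf P\{0\le D\le\eta\mid\mathcal F_{>1}\}\le C_p\big(\eta^\theta\,\mathbf P\{D>0\mid\mathcal F_{>1}\}+\eta^p\big).\tag{2.2}$$

(b) For some $h\in(0,H)$, the variable $\sup_t|\xi(t)-\overline\xi(t)|/(1+|t|)^h$ is local.

(c) There is an $H'>H$ such that, given $\varepsilon>0$, the following holds for some $K$ and all large $T$. With probability at least $1-\varepsilon$, the $H'$-Hölder constant of $\xi-\underline\xi$ on $[\tau_T-1/K,\tau_T+1/K]$ is at most $K$.

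(d) Given $\varepsilon>0$, there is a $c_\varepsilon>0$ such that for all large $T$ one can find an event $A_T\in\mathcal F_{>1}$ with $\mathbf P\{A_T\}\ge1-\varepsilon$, and an $\mathcal F_{>1}$-measurable rational *anchor* $o_T$, with the following property. Fix configurations of the noise on $\{r>1\}$ in $A_T$ and in $A_{T'}$, with anchors $o$ and $o'$. Complete them by one common noise on $\{r\le1\}$, translated by $o$ and $o'$ respectively. Then the resulting maximizers $\tau$ on $[0,T]$ and $\tau'$ on $[0,T']$ satisfy
$$\mathbf P\{\tau-o=\tau'-o'\}\ge c_\varepsilon .$$

THEOREM 1. *Under Condition $\mathfrak M$, the limits (1.1) and (1.2) hold. They hold jointly with $\xi$, with $\zeta$, $U$ and $\xi$ independent. The process $\zeta$ is $H$-self-similar and strictly negative outside the origin.*

**3. Discussion.** The usual approach to (1.1) is to condition a process to stay negative. We instead reveal the noise from coarse scales to fine ones and follow the current maximizer.

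Requirement (a) makes near ties between separated points unlikely. Its main term is relative to $\mathbf P\{D>0\mid\mathcal F_{>1}\}$, so that it can be summed over many locations at no cost. With (b), it shows that the noise above scale $R$ determines the maximizer to within $O(R)$. Requirement (c) makes that noise negligible at much smaller scales near the maximizer. Requirement (d) gives two copies of the process a chance to acquire the same maximizer at each scale.

Regularity at fixed times does not imply (c). The stable processes in Theorem 2(ii) satisfy (a) and (b), and their coarse parts are a.s. smooth at any fixed time, yet (1.1) fails.

Several ingredients have a history. Noise indexed by position and scale is standard in multiplicative chaos [e.g., Bacry and Muzy (2003)]. The repeated coupling is in the spirit of Hairer, Mattingly and Scheutzow (2011). Limits built from jumps and uniform variables, like (5.2) below, occur for power variations in Basse-O'Connor, Lachièze-Rey and Podolskij (2017). Our method gives neither a formula for the law of $V$ nor a rate of convergence.

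Example 1. Suppose that an error $\varepsilon$ in the maximum is tolerated. With $n=\lceil(x/\varepsilon)^{1/H}\rceil$, (1.2) gives $\mathbf P\{\mathcal E_n\le\varepsilon\}\to\mathbf P\{V\le x\}$ as $\varepsilon\downarrow0$, at continuity points $x$. Thus the required sampling rate has exact order $\varepsilon^{-1/H}$. For the process in Albin [(2004), Theorem 2], control of the whole path needs an additional factor of order $(\ln(1/\varepsilon))^{(\alpha-1)/(\alpha H)}$.

Example 2. Let $\varphi$ have a bounded continuous derivative. For the processes in Theorems 2(i) and 3, joint convergence and uniform integrability give the Monte Carlo bias
$$\mathbf E\{\varphi(M)\}-\mathbf E\Big\{\varphi\Big(\max_{0\le i\le n}\xi(i/n)\Big)\Big\}=n^{-H}\big(\mathbf E\{V\}\,\mathbf E\{\varphi'(M)\}+o(1)\big).$$

**4. Proof of Theorem 1.** From now on, $\tau$ and $M$ refer to a horizon $[0,T]$. The positive constants $C$ and $c$ may change between occurrences, but never depend on $T$.

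Put $\overline\xi_R=R^H\overline\xi_{0,R}(\cdot/R)$, and define $\underline\xi_R$ in the same way. Let $\sigma_R$ be the leftmost maximizer of $\overline\xi_R$ on $[0,T]$, rounded down to $R\mathbb Z$. It is $\mathcal F_{>R}$-measurable. Write
$$G_R=R^{-H}\big[M-\max\{\xi(t):t\in[0,T],\ |t-\tau|\ge R\}\big],\qquad Y[R]=Y_{R\lfloor\tau/R\rfloor,R}.$$

LEMMA 1. *Assume* (a) *and* (b). *Uniformly in $T,R,\eta>0$ and $u\ge1$,*
$$\mathbf P\{|\tau-\sigma_R|>uR\}\le Cu^{-c},\qquad\mathbf P\{G_R\le\eta\}\le C\eta^\theta.\tag{4.1}$$
*If $Y$ is local, then each moment of $Y[R]$ is bounded uniformly in $T$ and $R$. The maximizer is a.s. unique and interior.*

PROOF. Fix $T$ and $R_0>0$, and put
$$\pi(u)=\sup_{R\ge R_0}\mathbf P\{|\tau-\sigma_R|>uR\}.$$
This function vanishes for $u\ge T/R_0$. We derive an inequality for it whose constants do not involve $T$ or $R_0$.

Let $r=R/(\ell+1)\ge R_0$. Let $D_i$ be the variable $D$ for the noise $W_{ir,r}$ and the set $[0,T]/r-i$. If $G_R\le\eta$, then $0\le D_i\le(\ell+1)^H\eta$ for $i=\lfloor\tau/r\rfloor$. Since $D_i>0$ forces $|\tau/r-i|<\ell$, at most $2\ell$ of the $D_i$ are positive. Summing (2.2) over the $\mathcal F_{>r}$-measurable range $|i-\sigma_r/r|\le v+1$ gives
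$$\mathbf P\{G_R\le\eta\}\le\pi(v)+C_p(\eta^\theta+v\eta^p)\qquad\text{for }v\ge1.\tag{4.2}$$

Next let $Y$ be local, $R\ge R_0$ and $x,A\ge1$. If $Y[R]>x$, then $Y_j[R]>cx2^{-\gamma j/2}$ for some $j$. On the event $|\tau-\sigma_{2^jR}|\le(2^jx)^A2^jR$, the point $R\lfloor\tau/R\rfloor$ belongs to an $\mathcal F_{>2^jR}$-measurable set of at most $C(2^jx)^A2^j$ points. The variables $(Y_j)_{t,R}$ are independent of that $\sigma$-field. A union bound, and Markov's inequality with a high moment, therefore yield
$$\mathbf P\{Y[R]>x\}\le\sum_{j\ge0}\pi\big((2^jx)^A\big)+C_Ax^{-A}.\tag{4.3}$$

Now take $Y$ from (b), and suppose that $|\tau-\sigma_R|>uR$ with $u\ge2(\ell+1)$. The maximizer $t$ of $\overline\xi_R$ satisfies $yR\le|t-\tau|<2yR$ for some $y=2^{i-1}u$, $i\ge0$. Since $\overline\xi_R(t)\ge\overline\xi_R(\tau)$,
$$M-\xi(t)\le(\xi-\overline\xi_R)(\tau)-(\xi-\overline\xi_R)(t)\le CR^HY[R]\,y^h.$$
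With $\rho=(H-h)/2$, it follows that $Y[R]>u^\rho$ or $G_{yR}\le Cy^{-\rho}$. Apply (4.3) with $A=2/\rho$, and (4.2) with $v=y^2$ and $p=3/\rho$. With $c_0=\min(\rho\theta,1)$, this gives
$$\pi(u)\le Cu^{-c_0}+2\sum_{i\ge0}\pi(2^iu^2/4).$$
The number $N=\sup_{u\ge1}u^{c_0}\pi(u)$ is finite, and $u^{c_0}\pi(u)\le C+CNu^{-c_0}$. The last term is at most $N/2$ when $u$ exceeds a constant $u_0$. Hence $N\le\max(u_0^{c_0},2C)$.

Letting $R_0\downarrow0$ proves the first bound in (4.1). The second follows from (4.2) with $v=\eta^{-\theta/c_0}$ and $p$ large. The moment bounds follow from (4.3) with $A$ large.

Uniqueness is a consequence of (4.1). The event that $\xi\le0$ on some interval $[0,\delta]$ is invariant under dilations, which act ergodically on $W$. Its probability is at most $\mathbf P\{\xi(1)\le0\}<1$, and so is zero. The same argument applies to the left of $T$. Thus $0<\tau<T$ a.s. □

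We shall use two consequences of (4.1), both obtained by summing over dyadic scales. For $0<h'<H$,
$$\lim_{K\to\infty}\inf_T\mathbf P\{\xi(t)-M\le K-|t-\tau|^{h'}\text{ for all }t\in[0,T]\}=1.\tag{4.4}$$
Further, outside an event of probability at most $C(Kw^{H'-H})^\theta$,
$$M-\xi(t)>KR^H(|t-\tau|/R)^{H'}\quad\text{for }t\in[0,T],\ 0<|t-\tau|\le wR.\tag{4.5}$$

The next lemma is a variant of (4.5) that does not need (b). It will be used to check (d).

LEMMA 2. *Let $X$ be a continuous process such that all the processes $R^{-H}X(iR+R\,\cdot)$, with $i\in\mathbb Z$ and $R\le1$, satisfy the unconditional version of (2.2), with common constants. Let $t_0$ maximize $X$ on $[-w,w]$. For fixed $K$ and $H'>H$, the probability that*
$$X(t_0)-X(t)>K|t-t_0|^{H'}\qquad\text{for all }t\in[-w,w]\setminus\{t_0\}$$
*tends to one as $w\downarrow0$, uniformly over such processes $X$.*

PROOF. A violation with $|t-t_0|\in[R,2R)$ gives a near tie at scale $R$ with $\eta=CKR^{H'-H}$. Argue as for (4.2), but sum over all $O(1/R)$ cells. The probability is then at most $C_p(\eta^\theta+\eta^p/R)$. Take $p=2/(H'-H)$ and sum over dyadic $R\le2w$. □

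*Convergence of the paths.* The process $\zeta_T=\xi(\tau_T+\cdot)-\xi(\tau_T)$ has the law of the left side of (1.1) with $n=T$. We show that these laws form a Cauchy family as $T\to\infty$.

Fix $\varepsilon\in(0,1/2)$ and $A>0$, and take an integer $N\ge2/(c_\varepsilon\varepsilon)$. Choose $K\ge1$ in (c), and $u$ in (4.1), so that each exceptional probability is at most $\varepsilon/N$. Then take $\lambda$ large, and put $R_i=\lambda^{N+1-i}$ for $1\le i\le N+1$. Finally, take $T$ and $T'$ large compared with $R_1$.

We use $W$ with horizon $T$, and construct noises $W^0,\dots,W^N$ for use with horizon $T'$. Let $W^0$ be an independent copy of $W$. Let $x_i$ be the anchor of $W^{i-1}$ minus the anchor of $W$, both obtained from (d) at scale $R_i$. Define $W^i$ to equal $W^{i-1}$ on $\{r>R_i\}$, and to equal $W$ translated by $x_i$ on $\{r\le R_i\}$.

The shift $x_i$ takes countably many values and is measurable with respect to $\mathcal G_i=\sigma(W^0)\vee\mathcal F_{>R_i}$. Hence each $W^i$ has the law of $W$. Mark the quantities belonging to $W^i$ by a superscript $i$, and put
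$$E_i=\{\tau^i=\tau+x_i\},\qquad\widetilde E_i=\{|\sigma^i_{R_{i+1}}-\sigma_{R_{i+1}}-x_i|\le2uR_{i+1}\}\in\mathcal G_{i+1}.$$
By (4.1), $\mathbf P\{E_i\setminus\widetilde E_i\}\le2\varepsilon/N$. By (d), $\mathbf P\{E_i\mid\mathcal G_i\}\ge c_\varepsilon$ on an event of probability at least $1-2\varepsilon$. Let $q$ be the probability that no $\widetilde E_i$ occurs. Summing over the first $i$ for which $\widetilde E_i$ occurs gives
$$1\ge c_\varepsilon N(q-2\varepsilon)-2\varepsilon .$$
Therefore $q\le3\varepsilon$.

For each $i$, the following statements hold outside an event of probability $7\varepsilon/N$:

- Both maximizers are within $uR_{i+1}$ of their approximations $\sigma_{R_{i+1}}$ and $\sigma^i_{R_{i+1}}$.
- Both maximizers are at least $R_1$ from the ends of their horizons.
- Both noises satisfy the bound in (c) at scale $R_i$.
- Inequality (4.5) holds for $W$ with $R=R_i$, $w=4u/\lambda$ and $2K$ in place of $K$.

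Suppose that these statements hold and that $\widetilde E_i$ occurs. Then $t^*=\tau^i-x_i$ satisfies $|t^*-\tau|\le wR_i\le R_i/(2K)$. The two fine processes at scale $R_i$ have the same increments after translation by $x_i$. Consequently $F(t)=\xi^i(t+x_i)-\xi(t)$ satisfies
$$|F(t)-F(\tau)|\le2KR_i^H(|t-\tau|/R_i)^{H'}\qquad\text{for }|t-\tau|\le R_i/(2K).\tag{4.6}$$
Since $\xi^i(\tau^i)\ge\xi^i(\tau+x_i)$, we have $M-\xi(t^*)\le F(t^*)-F(\tau)$. By (4.5) and (4.6), this forces $t^*=\tau$. Using (4.6) again, we get for large $\lambda$
$$\sup_{|t|\le A}|\zeta^i_{T'}(t)-\zeta_T(t)|\le2KA^{H'}\lambda^{H-H'}\le\varepsilon.\tag{4.7}$$

Let $\nu$ be the first $i$ for which $\widetilde E_i$ occurs, with $\nu=N$ if there is none. On the layer $R_{i+1}<r\le R_i$ (on all of $r\le R_N$ when $i=N$), the noise $W^\nu$ is $W$ translated by $x_{i\wedge\nu}$. This shift is $\mathcal G_i$-measurable. Hence $W^\nu$ has the law of $W$ and is independent of $\mathcal F_{>R_1}$. Moreover, (4.7) holds for $i=\nu$ with probability at least $1-10\varepsilon$.

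This proves the Cauchy property, and so (1.1). Under rescaling to the horizon $[0,1]$, the $\sigma$-field $\mathcal F_{>R_1}$ becomes $\mathcal F_{>R_1/T}$, which increases to $\sigma(W)$. Thus the limit is independent of $\xi$. It is self-similar because the convergence holds along all real $T$. It is negative outside the origin by (4.1).

*The grid.* Return to the horizon $[0,1]$, and let $x$ be an independent uniform variable on $[0,1]$. The process $\xi(\cdot+x/n)-\xi(x/n)$ has the law of $\xi$ and converges to $\xi$. Since $\tau$ is unique and interior, its maximizer on $[0,1]$ is $\tau-x/n$ for large $n$. Seen from that maximizer, its path is that of $\xi$ seen from $\tau$.

The fractional part of $n\tau-x$ is exactly uniform and independent of $\xi$. It follows that the fractional part of $n\tau$ is asymptotically uniform, and independent of both $\xi$ and the left side of (1.1). By (4.4), with high probability only a bounded number of grid points near $\tau$ can give the grid maximum. This proves (1.2). □

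**5. Stable processes.** Let $\alpha\in(1,2)$, $H\in(1/\alpha,1)$ and $d=H-1/\alpha$. Let $L$ be a two-sided strictly $\alpha$-stable Lévy motion with any skewness. For $(a,b)\ne(0,0)$, put $k(t)=a(t^+)^d+b(t^-)^d$ and
$$\xi(t)=\int_{\mathbb R}[k(t-s)-k(-s)]\,dL(s).\tag{5.1}$$
These are all the non-Gaussian LFSM with continuous paths [see Samorodnitsky and Taqqu (1994)].

An additional jump of size $J$ at time $s$ adds $Jk(\cdot-s)$ to $\xi$, up to a constant. Call the jump *repelling*, *neutral* or *attracting* according as $\max(Ja,Jb)$ is positive, zero or negative. This depends only on the sign of $J$.

THEOREM 2. *Let $\xi$ be the process (5.1).*

(i) *If $L$ has no attracting jumps, then Condition $\mathfrak M$ holds, and hence so do (1.1) and (1.2). The maximizer is a.s. not a jump time of $L$. Moments of order $p<1+\alpha(1-H)$ converge in (1.2). All moments converge if all jumps are neutral.*

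(ii) *If $L$ has attracting jumps, then $\tau$ is a.s. the time of such a jump. With $J$ denoting its size,*
$$n^{H-1/\alpha}\mathcal E_n\xrightarrow{d}|J|\min\{|a|U^d,|b|(1-U)^d\},\tag{5.2}$$
*and moments of order $p<\alpha$ converge.*

In particular, (i) applies whenever $ab\le0$. The process of Albin [(2004), Theorem 2] has only neutral jumps. The well-balanced LFSM, with $a=b$ and $L$ symmetric, falls under (ii).

Represent a jump $J$ at time $s$ by the point $(s,|J|^\alpha)$, marked by the sign of $J$. This is a Poisson noise as in Section 2, and (2.1) holds. We repeatedly use the Mecke formula [Last and Penrose (2017), Theorem 4.1]: the mean of $\sum_{z\in W}F(z,W)$ is the integral of $\mathbf E\{F(z,W+\delta_z)\}$ against the intensity.

Integration by parts gives the representation of Takashima (1989),
$$\xi=\mathcal IL,\qquad\mathcal If(t)\equiv\int[k'(t-s)-k'(-s)]f(s)\,ds.$$
Put $\|f\|_\beta=\sup_s|f(s)|/(1+|s|)^\beta$. A change of variable shows that, for $0\le\beta<1-d$,
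$$|\mathcal If(t)-\mathcal If(s)|\le C\|f\|_\beta\,|t-s|^d(1+|s|+|t|)^\beta.\tag{5.3}$$

Let $\underline L$ be the compensated sum of the jumps with $r\le1$, and let $L_j$ be that of the jumps with $2^j<r\le2^{j+1}$. Fix $1/2<\beta<1/\alpha<\beta'<1-d$. Doob's inequality on dyadic intervals shows that $\|\underline L\|_\beta$ and $\|L_0\|_\beta$ have all moments. It also shows that $\|L\|_{\beta'}$ has moments of order less than $\alpha$, and that $\sum_{j\ge0}\mathbf E\|L_j\|_{\beta'}<\infty$. Put
$$\underline\xi=\mathcal I\underline L,\qquad Z_j=\mathcal IL_j,\qquad\overline\xi=\xi-\underline\xi=\sum_{j\ge0}Z_j.$$
Then (5.3) gives (b), with $h=d+\beta$. The next lemma gives (a).

LEMMA 3. *For every $\theta\in(0,1)$, the process $f+\underline\xi$ satisfies (2.2), uniformly over continuous deterministic functions $f$. The same is true if the intensity of the noise is halved.*

PROOF. Assume $a\ne0$; otherwise reflect the argument. Add a jump $J$ at a position $s\in[-4,-1]$. For $t\in[0,1]$, the derivative $k'(t-s)$ has constant sign and modulus at least $2c_1\equiv|a|d5^{d-1}$. Choose $\ell$ so that its modulus is at most $c_1$ for $|t|\ge\ell$.

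Unless $D=\infty$, the variable $D$ is then a monotone function of $s$ that changes at rate at least $c_1|J|$. So the set of $s\in[-3,-2]$ with $0\le D\le\eta$ has length at most $\eta/(c_1|J|)$. If this set is nonempty, then $D>0$ on a subinterval of $[-4,-1]$ of length at least one.

For $\eta<1$, put $\delta=\eta^{(1-\theta)/3}$. Let $N$ and $N'$ count the points of $W$ in $[-3,-2]\times(\delta,1]$ and $[-4,-1]\times(\delta,1]$. These points have $|J|\ge\delta$, and moving one of them within the larger box does not change $N'$. The Mecke formula, applied to both sides, now gives
$$\mathbf E\{N;\,0\le D\le\eta,\ N'\le\delta^{-2}\}\le\frac{\eta}{c_1\delta}\,\mathbf E\{N';\,D>0,\ N'\le\delta^{-2}\}\le\frac{\eta^\theta}{c_1}\mathbf P\{D>0\}.$$
Finally, $\mathbf P\{N=0\}+\mathbf P\{N'>\delta^{-2}\}\le C_p\eta^p$ for every $p$. □

Lemma 1 is thus available in both parts of the theorem. To study (c), we must know how close the jumps come to $\tau$.

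Let $Y$ be $1+\|L_0\|_\beta$ plus the number of jumps of $L_0$ in $[-3,3]$. This variable is local, so the variables $Y[2^j]$ have uniformly bounded moments. Splitting $L_0$ at $\pm3$ shows that, on $[-2,2]$,
$$Z_0(t)=\sum_{|s|\le3}Jk(t-s)+g(t),\qquad|g^{(i)}|\le C_iY\quad\text{for }i\ge1,\tag{5.4}$$
where the sum is over the jumps of $L_0$. Put
$$\Delta_j(t)=1\wedge2^{-j}\operatorname{dist}(t,\text{jump times of }L_j),\qquad\Delta_j=\Delta_j(\tau).$$
By (5.4) and scaling,
$$|Z_j^{(i)}(t)|\le C_iY[2^j]\,2^{j(H-i)}\Delta_j(t)^{-i}\qquad\text{for }|t-\tau|\le2^j,\ i\ge1.\tag{5.5}$$
For the rest of this section, $\gamma=(1-H)/4$.

LEMMA 4. *The following bounds hold uniformly in $T$ and $\delta\in(0,1)$.*

(i) *The probability that $L_0$ has a repelling jump within $\delta$ of $\tau$ is at most $C\delta^{1-d}$.*

(ii) *The probability that $L_0$ has a neutral jump within $\delta$ of $\tau$ is at most $C\delta^c$.*

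(iii) *The event $B_\delta=\{0<\Delta_0\le\delta,\ \Delta_j\ge2^{-\gamma j}\delta/2\text{ for all }j\ge1\}$ has probability at most $C\delta^c$.*

PROOF. We may assume that $\delta$ is small. For $1<|J|^\alpha\le2$, let $\tau(s)$ be the leftmost maximizer of $\xi+Jk(\cdot-s)$ on $[0,T]$, and put $S=\{s:|\tau(s)-s|\le\delta\}$. By the Mecke formula, the probabilities in (i) and (ii) are at most $C\sup_J\mathbf E|S|$, where $J$ runs over the relevant type.

Let $m(s)$ be the maximum of $\xi$ on $[s-\delta,s+\delta]\cap[0,T]$, when that set is nonempty. Since $k$ is globally $d$-Hölder,
$$m(s)-m(s')\ge Jk(s'-s)-C\delta^d\qquad\text{for }s\in S\text{ and all such }s'.\tag{5.6}$$
In particular, the oscillation of $m$ on $S$ is at most $C(1+\operatorname{diam}S)^d$.

(i) By (5.6), $m$ changes by at least $\delta^d$, always in the same direction, between points of $S$ that are at least $C\delta$ apart. Hence
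$$|S|\le C\delta^{1-d}(1+\operatorname{diam}S)^d.$$
Taking $s'=\tau$ in (5.6) gives $M-m(s)\le C(1+|s-\tau|)^d$ for $s\in S$. So (4.1), summed over dyadic scales, gives $\mathbf P\{\operatorname{diam}S>R\}\le CR^{-\theta/\alpha}$ for $R\ge1$. Since $\alpha d<1$, we may take $\theta>\alpha d$. Then $\mathbf E|S|\le C\delta^{1-d}$.

(ii) The added jump does not affect $\sigma_2$. By (4.1), we may therefore restrict $S$ to the window $|s-\sigma_2|\le3u$, at a cost of $Cu^{-c}$ in probability.

Put $\rho=\delta^d$. Since $Jk$ vanishes on a half-line, (5.6) shows that $m$ is within $C\rho$ of a monotone function on $S$. Its oscillation there is at most $Cu$. Thus its graph over $S$ meets at most $Cu/\rho$ squares of a grid of mesh $\rho$. By the Cauchy–Schwarz inequality,
$$|S|^2\le\frac{Cu}{\rho}\,\big|\{(s,s')\text{ in the window}:|s-s'|\le\rho,\ |m(s)-m(s')|\le\rho\}\big|.$$
For $x=|s-s'|\ge4\ell\delta$, apply (2.2) with $\theta=1/2$, at scale $x/(2\ell)$, to the union of the two intervals that define $m(s)$ and $m(s')$. This gives
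$$\mathbf P\{|m(s)-m(s')|\le\rho\mid\mathcal F_{>2}\}\le C(\rho/x^H)^{1/2}.$$
Integration yields $\mathbf E|S|^2\le Cu^2(\delta^{1-d}+\delta^{d(1-H)/2})$. Take for $u$ a small positive power of $1/\delta$.

(iii) By (i) and (ii), we need only consider an attracting jump. Then $Jk(t)\le-c_2|t|^d$ for a constant $c_2>0$. Let $f=\sum_{j\ge1}Z_j$ and $Z=\xi-f$, and let $\mathcal J$ be the set of jump times with $r>2$. Put $\omega=(1-d)/4$ and $B=1+1/\gamma$, and fix an integer $q\ge2+B/\omega$.

Call an integer $i$ *good* if $[i-1,i+2]$ contains at most $\delta^{-\omega}$ points of $\mathcal J$, and if on that interval
$$|f^{(q+1)}(t)|\le\delta^{-B}\big(1\wedge\operatorname{dist}(t,\mathcal J)\big)^{-q-1}.$$
This property is $\mathcal F_{>2}$-measurable.

We first show that $\lfloor\tau\rfloor$ is good on $B_\delta$, outside an event of probability $C\delta$. Outside such an event, $Y[2^j]\le j\delta^{-\omega/2}$ for all $j\ge1$. Let $j_0$ be minimal with $2^{\gamma j_0}\ge8/\delta$. For $j\ge j_0$ and $|t-\tau|\le2$, we have $\Delta_j(t)\ge2^{-2\gamma j}$. These layers have no jumps in the interval, and by (5.5) they contribute at most $C\delta^{-\omega/2}$ to the derivative. The layers $j<j_0$ have at most $j_0^2\delta^{-\omega/2}$ jumps there. They contribute at most
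$$Cj_0^2\,\delta^{-\omega/2}\,2^{j_0H}\big(1\wedge\operatorname{dist}(t,\mathcal J)\big)^{-q-1}$$
to the derivative. Hence $\lfloor\tau\rfloor$ is good.

Put $S_i=\{s\in S:\tau(s)\ne s,\ \lfloor\tau(s)\rfloor=i\}$. We claim that, for good $i$,
$$\mathbf E\{|S_i|\mid\mathcal F_{>2}\}\le C\delta^\omega.\tag{5.7}$$
Given the claim, the Mecke formula and summation over $|i-\sigma_2|\le3u$ bound the remaining probability by $C(\delta+u^{-c}+u\delta^\omega)$. The choice $u=\delta^{-\omega/2}$ then proves (iii).

To prove (5.7), first discard those $s$ for which $|Z(t)-Z(s)|>\frac12c_2|t-s|^d$ for some $t$ with $|t-s|\le\delta$. For a fixed $s$ this has conditional probability at most $C\delta$, by (5.3), scaling and the bound $\mathbf E\|(\underline L+L_0)(\delta\,\cdot)\|_\beta^2\le C\delta$.

Next divide $[i-1,i+2]$ into $O(\delta^{-3\omega})$ pieces of length at most $\delta^{3\omega}$. Discard the pieces within $\delta^{2\omega}$ of $\mathcal J$. Discard also all $s$ within $\delta$ of $0$, of $T$ or of an endpoint of a piece. The total expected length discarded is at most $C\delta^\omega$.

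On each remaining piece, Taylor's theorem shows that $f'$ is within $1$ of a polynomial $P$ of degree less than $q$. A remaining $s\in S_i$ satisfies $\xi(\tau(s))-\xi(s)\ge c_2|\tau(s)-s|^d$, and hence
$$f(\tau(s))-f(s)\ge\tfrac12c_2|\tau(s)-s|^d.$$
By the mean value theorem, $s$ is within $\delta$ of the set $\{|P|\ge\frac13c_2\delta^{d-1}\}$. Within the piece, this set consists of at most $2q$ intervals. On each of them $f$ is monotone, with $|f'|\ge\frac14c_2\delta^{d-1}$.

By (5.6), the values $f(\tau(s))$, $s\in S_i$, lie in an interval of length $C(1+O)$, where $O$ is the oscillation of $Z$ on $[i-1,i+2]$. So the points $\tau(s)$ in any one of the $2q$ intervals lie in a subinterval of length $C(1+O)\delta^{1-d}$. Each remaining $s$ is within $\delta$ of such a subinterval, or within $2\delta$ of an endpoint of one of the $2q$ intervals. Summing over the pieces gives expected length at most $C\delta^{1-d-3\omega}=C\delta^\omega$. □

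LEMMA 5. *Let $E$ be the event that $\tau$ is not a jump time of $L$. As $K\to\infty$,*
$$\sup_T\mathbf P\{E,\ \overline\xi\text{ is not }K\text{-Lipschitz on }[\tau-1/K,\tau+1/K]\}\to0.$$

PROOF. For fixed $T$, we have $\mathbf P\{\Delta_j\le2^{-\gamma j/2}\}\le C(2^{-\gamma j/2}+T2^{-j})$. By the Borel–Cantelli lemma, $\rho=\inf_{j\ge0}2^{\gamma j}\Delta_j$ is a.s. attained. In particular, it is positive on $E$.

Suppose that $0<\rho\le2/K$, and that the infimum is attained at $j$. Then $B_\delta$ occurs at scale $2^j$ for some dyadic $\delta\le4\cdot2^{-\gamma j}/K$. Summing Lemma 4(iii) over $j$ and $\delta$ gives $\mathbf P\{0<\rho\le2/K\}\le CK^{-c}$.

Outside another event of probability $CK^{-c}$, we have $Y[2^j]\le K2^{\gamma j}$ for all $j$. If also $\rho>2/K$, then (5.5) gives, for $|t-\tau|\le1/K$,
$$|\overline\xi{}'(t)|\le CK^2\sum_{j\ge0}2^{j(H-1+2\gamma)}\le CK^2.\qquad\square$$

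PROOF OF THEOREM 2(i). Lemma 4(i) and (ii), applied at all dyadic scales, show that $\mathbf P\{E\}=1$. Lemma 5 then gives (c), with $H'=1$.

To check (d), fix $h'\in(h,H)$. Let $A_T$ be the event that some rational $o$ has the following properties:

- The interval $[o-1/K,o+1/K]$ lies in $[0,T]$.
- The function $f=\overline\xi(o+\cdot)-\overline\xi(o)$ is $K$-Lipschitz on $[-1/K,1/K]$.
- We have $f(t)\le K-|t|^{h'}$ whenever $o+t\in[0,T]$.

Let $o_T$ be the first such rational in a fixed enumeration. Considering $o$ close to $\tau$, and using (b), (c), Lemma 1 and (4.4) with an exponent in $(h',H)$, we see that $\mathbf P\{A_T\}\ge1-\varepsilon$ for large $K$ and $T$.

Seen from their anchors, the two processes in (d) are
$$X_i=f_i+\widetilde Z+\widehat Z,\qquad i=1,2,$$
where $\widetilde Z=\mathcal I\widetilde L$ and $\widehat Z$ are independent versions of $\underline\xi$ with half the intensity. We use $\widetilde Z$ to create a high narrow peak, and $\widehat Z$ to select a common maximizer within it.

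Choose $K_1$ so that $|\widehat Z(t)|\le K_1(1+|t|)^h$ for all $t$, with probability at least $3/4$. Apply Lemmas 2 and 3 conditionally on $\widetilde Z$. Since $f_1-f_2$ is $2K$-Lipschitz near the origin, there is a $w<1/K$ such that $X_1$ and $X_2$ have the same unique maximizer on $[-w,w]$ with conditional probability at least $3/4$. This $w$ does not depend on $f_1$, $f_2$ or $\widetilde Z$.

Take $A>\sup_t[K-|t|^{h'}+(K_1+1)(1+|t|)^h]$. For a nonzero $g\ge0$ in $C_c^\infty$, the function $k'*g$ is continuous, is not identically zero, and vanishes at infinity. After translating and dilating $g$, and multiplying it by a constant, we may therefore assume that $\mathcal Ig(t)\le-A$ for $|t|\ge w$. Suppose that
$$|\widetilde Z(t)-\mathcal Ig(t)|\le(1+|t|)^h\qquad\text{for all }t,\tag{5.8}$$
and that the bound on $\widehat Z$ holds. Then $X_i(t)<0=X_i(0)$ for all $t$ in the respective horizon with $|t|\ge w$. Thus (d) holds with $c_\varepsilon$ equal to half the probability of (5.8).

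That probability is positive. A real Lévy process of infinite variation stays within any $\delta>0$ of zero, on a given compact interval, with positive probability [Simon (2001)]. Apply this to $\widetilde L$ with added linear drifts, and concatenate increments. It follows that $\widetilde L$ is uniformly close to $g-g(0)$ on $[-N,N]$ with positive probability. For large $N$, the independent increments outside that interval have small $\|\cdot\|_\beta$-norm with probability at least $1/2$. Since $\mathcal I$ annihilates constants, (5.3) gives (5.8). Condition $\mathfrak M$ is verified.

It remains to bound the moments. Take $T=n$. Neutral jumps, if present, all have the same sign, and $Jk$ is monotone for them. Assume that it is nonincreasing; otherwise use $\lceil\tau\rceil$ in place of $\lfloor\tau\rfloor$ below. Let $\Delta_j^*$ be defined as $\Delta_j$, but with repelling jumps only. Neutral jumps contribute nonpositive terms to increments of the sum in (5.4), so
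$$\xi(\tau)-\xi(\lfloor\tau\rfloor)\le C\,\|\underline L\|_\beta[1]+C\sum_{j\ge0}Y[2^j]\,2^{j(H-1)}(\Delta_j^*\vee2^{-j})^{d-1}.$$
By Lemma 4(i), for $p>1$,
$$2^{j(H-1)}\big\|(\Delta_j^*\vee2^{-j})^{d-1}\big\|_{L^p}\le C\,2^{j[1/\alpha-(1-d)/p]}.$$
This is summable when $p<\alpha(1-d)=1+\alpha(1-H)$. Lemma 1 and Hölder's inequality now bound all moments of $n^H\mathcal E_n$ in that range. If there are no repelling jumps, then $\Delta_j^*=1$ and all moments are bounded. □

PROOF OF THEOREM 2(ii). Let $e$ be the sign of the attracting jumps. Let $C_r^T$ be the set of $s\in[0,T]$ that are the unique maximizer of $\xi+er^{1/\alpha}k(\cdot-s)$ on $[0,T]$. At most one jump time can be the maximizer of $\xi$, so the Mecke formula gives
$$\int_0^\infty\mathbf E|C_r^1|\,r^{-2}\,dr<\infty.\tag{5.9}$$

Suppose that $\mathbf P\{E\}>0$; this probability does not depend on $T$. By Lemmas 1 and 5 and (5.3), there is a $K$ with the following property for all large $T$. With probability at least $\mathbf P\{E\}/2$, the interval $[\tau-1/K,\tau+1/K]$ lies in $[0,T]$, and $\xi$ has $d$-Hölder constant at most $K$ on it.

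On this event, every $s$ with $|s-\tau|\le1/(2K)$ satisfies
$$\xi(t)-\xi(s)\le K|t-s|^d\qquad\text{for all }t\in[0,T].$$
For $t$ outside the interval, this follows from $\xi(t)\le\xi(\tau)$ and $|t-s|\ge|\tau-s|$. Hence $\liminf_T\mathbf E|C_\Lambda^T|>0$ for a large constant $\Lambda$. By self-similarity,
$$\mathbf E|C_r^1|=(r/\Lambda)\,\mathbf E|C_\Lambda^{\Lambda/r}|\ge cr$$
for small $r$. This contradicts (5.9), so $\tau$ is a.s. a jump time.

Now take $T=1$. We have $L(\tau+s)-L(\tau-)=J\mathbf 1_{\{s\ge0\}}+o(1)$ as $s\to0$, and $\mathcal I\mathbf 1_{[0,\infty)}=k$. The change of variable used for (5.3), together with dominated convergence, gives
$$\xi(\tau+t)-M=Jk(t)+o(|t|^d).$$
Since $ab>0$, the jump must be attracting. The grid argument of Section 4 shows that the fractional part of $n\tau$ is asymptotically uniform and independent of $\xi$, which determines $J$. This proves (5.2). Moments converge because $n^d\mathcal E_n\le C\|L\|_{\beta'}$, by (5.3). □

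**6. Hermite processes.** Let $m\ge2$, $H\in(1/2,1)$ and $\kappa=(1-H)/m$. The Hermite process of order $m$ is
$$\xi(t)=\int_0^t{:}X(s)^m{:}\,ds,\tag{6.1}$$
where $X$ is a stationary generalized Gaussian process with covariance proportional to $|s-s'|^{-2\kappa}$ [Dobrushin (1979), Taqqu (1979)]. Colons denote Wick powers: ${:}Y^m{:}=v^m\mathrm{He}_m(Y/v)$ for a centered Gaussian $Y$ with variance $v^2$, where $\mathrm{He}_m$ is the monic Hermite polynomial. The case $m=2$ is the Rosenblatt process.

THEOREM 3. *The process (6.1) satisfies Condition $\mathfrak M$. Hence (1.1) and (1.2) hold. Moreover, for every $p>0$,*
$$\mathbf E\{\mathcal E_n^p\}\sim\mathbf E\{V^p\}\,n^{-pH},\qquad0<\mathbf E\{V^p\}<\infty.$$

PROOF. Let $W$ be Gaussian, and take a nonzero $\psi\ge0$ in $C_c^\infty(-\frac12,\frac12)$. For $B\subset\mathbb H$, put
$$X_B(t)=\int_Br^{-\kappa}\psi\big((t-s)/r\big)\,W(ds,dr).$$
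Then $X=X_{\mathbb H}$ has covariance $C|t-t'|^{-2\kappa}$. Each $X_B$ has a nonnegative covariance bounded by that of $X$. The covariance of $X_{\{r\le R\}}$ vanishes at distances of at least $R$, and that of $X_{\{r>R\}}$ is at most $CR^{-2\kappa}$.

Since $2\kappa m<1$, (6.1) is a well-defined multiple Wiener–Itô integral, and (2.1) holds. Define $\overline\xi$ and $\underline\xi$ by replacing $X$ with $X_{\{r>1\}}$ and $X_{\{r\le1\}}$. We use the Wick binomial formula, and the equivalence of moments in a fixed chaos [Janson (1997), Chapters 3 and 5]. With Kolmogorov's criterion, the latter turns bounds on variances of increments into moment bounds for Hölder constants and suprema.

*Requirements* (b) *and* (c). The process $\xi^{(j)}=\mathbf E\{\xi\mid\mathcal F_{\le2^j}\}$ is obtained by replacing $X$ with $X_{\{r\le2^j\}}$, so $\xi^{(0)}=\underline\xi$. By orthogonality, an increment of $\xi^{(j)}-\xi^{(j-1)}$ over an interval of length $x$ has variance at most
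$$C2^{-2\kappa j}\int_0^x\!\!\int_0^x|s-s'|^{-2\kappa(m-1)}\,ds\,ds'=C2^{-2\kappa j}x^{2(H+\kappa)}.$$
Put $H'=H+\kappa/2$. On any fixed compact interval, the $H'$-Hölder constant of $\xi-\underline\xi$ is therefore local, and so is the oscillation of $\xi$. The supremum of $|X_{\{r>1\}}|$ on such an interval is local by the same decomposition into layers.

Lemma 1 now gives (c). It also bounds every moment of $n^H\mathcal E_n$, since for $T=n$ the error is at most the oscillation of $\xi$ on $[\lfloor\tau\rfloor,\lfloor\tau\rfloor+1]$.

For the successive differences of $\mathbf E\{\xi-\overline\xi\mid\mathcal F_{\le2^j}\}$, every term in the corresponding integrand contains the covariance of $X_{\{r\le1\}}$ as a factor. The integral is then restricted to $|s-s'|\le1$, and the variance is at most $C2^{-2\kappa j}x$. The initial term $\underline\xi$ satisfies the same bound with $j=0$. Summing the resulting supremum bounds over dyadic time intervals gives (b), for any $h\in(1/2,H)$.

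*Requirement* (a). Take $\ell=2$, and write $D=D^-\wedge D^+$, where $D^-$ and $D^+$ compare $S\cap[0,1]$ with $S\cap(-\infty,-2]$ and $S\cap[2,\infty)$. We treat $D^-$, and may assume that it is finite.

Choose $N$ small disjoint boxes in $\{r\le1\}$, with indicators $\phi_i$ normalized in $L^2(\mu)$, such that the functions
$$g_i(t)=\int r^{-\kappa}\psi\big((t-s)/r\big)\phi_i\,d\mu$$
have disjoint supports in $(-2,0)$. The variables $x_i=W(\phi_i)$ are independent and standard normal, and they enter $X$ as $\sum x_ig_i$. Condition on the part of $W$ orthogonal to them, which includes $\mathcal F_{>1}$. Then $D^+$ is fixed, while
$$D^-=D_0+\sum_{i=1}^NP_i(x_i),$$
where $P_i$ is a polynomial of degree $m$ with deterministic leading coefficient $\int g_i^m>0$.

For $\eta<1$, put $\delta=\eta^{1/(2m)}$. Call $x_i$ *good* if $|x_i|\le1/\delta$ and $x_i$ is at least $2\delta$ from the real part of every root of $P_i'$. The conditional probability that no $x_i$ is good is at most $(C\delta)^N$. This is at most $C_p\eta^p$ if $N\ge2mp$.

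Fix $i$ and the other coordinates. The good values of $x_i$ form at most $m$ intervals. On the $\delta$-neighborhood of each, $P_i$ is monotone, with $|P_i'|\ge c\delta^{m-1}$. So the part of such an interval on which $0\le D^-\le\eta$ is an interval of length at most $C\eta\delta^{1-m}=C\eta^{1/2}\delta$. If it is nonempty, then $D^->0$ on an interval of length $\delta$ that starts at one of its points. The normal density varies by a bounded factor over these two intervals. Summing over the good intervals and over $i$ gives
$$\mathbf P\{0\le D^-\le\eta,\ D^+>0\mid\mathcal F_{>1}\}\le C_p\big(\eta^{1/2}\,\mathbf P\{D>0\mid\mathcal F_{>1}\}+\eta^p\big).$$
The same argument applies to $D^+$, with supports in $(1,2)$. The polynomial representation also shows that $D^\pm\ne0$ a.s. This proves (a), with $\theta=1/2$.

*Requirement* (d). Let $B$ be a subset of $\mathbb H$ on which $r$ is bounded away from zero. Then
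$$\xi(t)=\sum_{p=0}^m\binom mp\int_0^t{:}X_B^{m-p}{:}\;{:}X_{\mathbb H\setminus B}^p{:}\,ds.\tag{6.2}$$
Put $b_p=\sup_{[-2,2]}|{:}X_B^{m-p}{:}|$. Given the noise in $B$, the $p$th term belongs to the $p$th chaos, and its increments over length $x$ within $[-2,2]$ have $L^2$-norm at most $Cb_px^{1-p\kappa}$. Hence its Hölder constant $\Gamma_p$ of order $1-p\kappa-\kappa/2$ on $[-2,2]$ satisfies
$$\mathbf E\{\Gamma_p\mid\text{noise in }B\}\le Cb_p.\tag{6.3}$$

Take the anchor $o=\sigma_1$. Let $A_T$ be the event that $[o-2,o+2]\subset[0,T]$, that $|X_{\{r>1\}}|\le K$ on this interval, and that
$$\mathbf P\{M-\xi(o-2)\le K,\ M-\xi(o+2)\le K\mid\mathcal F_{>1}\}\ge3/4.$$
By Lemma 1, $\mathbf P\{A_T\}\ge1-\varepsilon$ for large $K$ and $T$. We remove from $A_T$ the null set on which any of the countably many conditional estimates used below fails.

Let $\xi_1$ and $\xi_2$ be the two processes in (d), seen from their anchors. We use three independent events for their common fine noise. All bounds are uniform over the two coarse configurations.

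The first event, $F_1$, is that both processes satisfy $\xi_i(t)\le\xi_i(2)+K$ for $t\ge2$ and $\xi_i(t)\le\xi_i(-2)+K$ for $t\le-2$, within their horizons. It has probability at least $1/2$, and depends only on the noise in $\{|s|\ge3/2\}$.

For the second event, note that $\mathbf P\{\xi(-1)\vee\xi(1)<-2c_3\}>2c_3$ for some $c_3>0$. Otherwise, by SSSI, $\xi$ could not have a unique interior maximizer. By (6.3) with $B=\{r>1\}$, the $H'$-Hölder constants of $\xi_i-\underline\xi$ on $[-2,2]$ are tight. The same is true of $\xi-\underline\xi$.

Self-similarity and Lemma 2 therefore give a $w<1/2$ for which the following event $F_2$ has probability at least $c_3$: both processes have the same unique maximizer on $[-w,w]$, and $\xi_i(\pm w)<-c_3w^H$. This event depends only on the noise in $\{|s|<w+r/2,\ r\le1\}$.

The third event makes the processes fall steeply on both sides of $[-w,w]$. For small $\rho>0$, put
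$$Q=\{w+\sqrt\rho\le|s|\le1,\ \rho<r\le\sqrt\rho\},\qquad v^2=\operatorname{Var}X_{\{\rho<r\le\sqrt\rho\}}(0)\sim C\rho^{-2\kappa}.$$
Choose $x_\pm$ with $\mathrm{He}_m(x_-)>0>\mathrm{He}_m(x_+)$. Replacing the noise on each half of $Q$ by a suitable constant density gives a function $g$ in the Cameron–Martin space of $X_Q$ such that
$$|g|\le Cv,\qquad g(t)=vx_\pm\quad\text{for }w+2\sqrt\rho\le\pm t\le1-\sqrt\rho.$$
The event $F_3=\{\sup|X_Q-g|\le1\}$ has positive probability. The three events depend on disjoint regions of $\mathbb H$.

Use (6.2) with $B=Q\cup\{r>1\}$, and condition on $F_3$. Then $b_p\le Cv^{m-p}$. For small $\rho$, the integrand ${:}X_B^m{:}$ is at most $-cv^m$ on $[w+2\sqrt\rho,1-\sqrt\rho]$, and is bounded by a constant on $[1+\sqrt\rho,2]$. So, for $0\le x\le2-w$, the term $p=0$ contributes at most $v^m(C\sqrt\rho-cx)$ to $\xi_i(w+x)-\xi_i(w)$.

By (6.3), a term with $p\ge1$ contributes at most a tight random multiple of
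$$v^{m-p}x^{1-p\kappa-\kappa/2}\le Cv^m\rho^{\kappa/4}(x+\sqrt\rho).$$
This inequality is checked directly for $x\ge\sqrt\rho$, and follows by monotonicity for smaller $x$. Consequently, with conditional probability tending to one as $\rho\downarrow0$,
$$\xi_i(w+x)-\xi_i(w)\le v^m(C\sqrt\rho-cx)\qquad\text{for }0\le x\le2-w,\ i=1,2,\tag{6.4}$$
and the corresponding bounds hold to the left of $-w$.

Now $v^m\to\infty$, whereas $v^m\sqrt\rho\sim C\rho^{H-1/2}\to0$. For small $\rho$, the events $F_1$ and $F_2$, together with (6.4) and its counterpart, therefore force both processes to be negative outside $[-w,w]$. Their maximizers then coincide. For a fixed small $\rho$, this has probability at least $\frac14c_3\mathbf P\{F_3\}>0$, which proves (d). □
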